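\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\dn}{\partial_{\boldsymbol\nu}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tb}{\widetilde\beta_\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\inte}{\operatorname{int}}
\allowdisplaybreaks

\title[A sharp compatibility condition]{On the sharp compatibility condition for a transmission problem of Cahn--Hilliard type with nonsmooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

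\begin{abstract}
We study the Liu--Wu system, in which Cahn--Hilliard equations in a domain and on its boundary are coupled by a trace condition. Its existence theory for nonsmooth potentials assumes that the boundary potential dominates the bulk potential. We remove this assumption. For arbitrary potentials the equations hold almost everywhere, provided that the boundary equation inherits the constraint of the bulk. We then give an explicit condition for the bulk $H^2$ regularity. For singular potentials of finite energy, such as the logarithmic and double obstacle ones, we obtain a necessary and sufficient condition for a weak solution to exist for all data. The proof rests on a pointwise comparison with one-dimensional boundary layers, whose parameter is a maximal function of the data.
\vskip3mm
\noindent{\sc Key words:} Cahn--Hilliard system, dynamic boundary condition, nonsmooth potentials, compatibility condition, well-posedness, nonexistence.
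\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain whose boundary $\Gamma$ is smooth and connected. Put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\Gamma$. We are interested in the problem
\begin{align}
&\partial_t\phi-\Delta\mu=0\ \text{ in }Q,\qquad \dn\mu=0\ \text{ on }\Sigma,\label{P1}\\
&\mu=-\Delta\phi+\xi+\pi(\phi)-f,\quad \xi\in\beta(\phi)\quad\text{in }Q,\label{P2}\\
&\partial_t\psi-\Delta_\Gamma w=0\quad\text{on }\Sigma,\label{P3}\\
&\phi_{|_\Gamma}=\psi,\quad w=\dn\phi-\Delta_\Gamma\psi+\zeta+\pi_\Gamma(\psi)-g\quad\text{on }\Sigma,\label{P4}\\
&\zeta\in\beta_\Gamma(\psi)\quad\text{on }\Sigma,\label{P5}\\
&\phi(0)=\phi_0,\quad\psi(0)=\psi_0.\label{P6}
\end{align}
Here $\boldsymbol\nu$ is the outer unit normal and $\Delta_\Gamma$ is the Laplace--Beltrami operator. The derivatives of the bulk and boundary potentials are split into maximal monotone graphs $\beta,\beta_\Gamma$ and Lipschitz functions $\pi,\pi_\Gamma$. The regular, logarithmic and double obstacle potentials correspond to
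\begin{equation}\label{three}
\beta_{reg}(r)=r^3,\qquad \beta_{log}(r)=\ln\frac{1+r}{1-r},\qquad \beta_{obs}=\partial\iota_{[-1,1]},
\end{equation}
where $\iota_I$ denotes the indicator function of an interval $I$.

The model is due to Liu and Wu \cite{LW}. It conserves the bulk mass and the boundary mass separately, and Garcke and Knopf \cite{GK} identified it as a gradient flow. Colli, Fukao and Wu \cite[Theorem~2.1]{CFW} proved that a weak solution exists for nonsmooth graphs under the \emph{domination condition}
\begin{equation}\label{dom}
D(\beta_\Gamma)\subseteq D(\beta),\qquad |\beta^\circ(r)|\le c_0\bigl(1+|\beta_\Gamma^\circ(r)|\bigr)\quad\text{for }r\in D(\beta_\Gamma),
\end{equation}
where the superscript $\circ$ denotes the minimal section. This condition comes from Calatroni and Colli \cite{CC}. It has remained the standard hypothesis for trace-coupled problems, see \cite{CGS,CF,CFS,LvW,KS} and the recent paper \cite{KPSY}. For a transmission condition of Robin type, \cite{CFL} works instead with a domination between the convex primitives.

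The results closest to ours that do not assume \eqref{dom} concern a boundary condition of Allen--Cahn type, with a singular bulk potential and a regular boundary potential. Gilardi, Miranville and Schimperna \cite{GMS} obtained weak solutions under a sign condition. Miranville and Zelik \cite{MZ} dropped that condition for a class of singular graphs of class $C^2$ on $(-1,1)$, by means of a variational inequality. Their solutions are $H^2$ on the boundary and $W^{2,1}$ in the bulk. They satisfy the boundary condition if the potential blows up at $\pm1$, but may violate it otherwise \cite[Example~6.2]{MZ}.

The purpose of this paper is to determine what should replace \eqref{dom}. We prove three things.
\begin{itemize}
\item With no compatibility condition at all, the problem is solvable with $\dn\phi,\Delta_\Gamma\psi,\zeta\in L^2(\Sigma)$, once the normal cone of $\overline{D(\beta)}$ is added to $\beta_\Gamma$ (Theorem~\ref{T1}).
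\item The weak solution of \cite{CFW} exists under two explicit conditions, (B1) and (B2) below, which are strictly weaker than \eqref{dom} (Theorem~\ref{T2}). For a logarithmic bulk potential, $\phi\in L^2(0,T;H^2(\Omega))$ whatever the boundary potential is.
\item These two conditions are also necessary if the set on which both potentials are finite is compact (Theorem~\ref{T3} and Corollary~\ref{C1}). In particular, \eqref{dom} cannot simply be deleted, even if $D(\beta)=D(\beta_\Gamma)$ and both potentials are bounded on this set.
\end{itemize}
When that set is not compact, we do not characterize the solvability of the evolution problem. We do show, for every pair of graphs, that (B2) is equivalent to the linear $H^2$ estimate for the stationary problem (Proposition~\ref{iff}).

The main tool is Lemma~\ref{point}. It combines barriers built from the first integral of $U''=\beta(U)-\lambda$ with the pointwise Taylor estimates of Calder\'on and Zygmund \cite{CZ} and with Kinnunen's argument \cite{Kin} for the Sobolev regularity of maximal functions. The idea of touching a solution with paraboloids whose opening is controlled by a maximal function is familiar from Caffarelli's work \cite{Caf}. The counterexamples use De Giorgi's variational interpolation (see \cite{AGS}).

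The paper is arranged as follows.
\begin{itemize}
\item[2.] Main results
\item[3.] Well-posedness
\begin{itemize}
\item[3.1.] Stationary problem and boundary layers
\item[3.2.] A priori estimates
\item[3.3.] From the stationary to the evolution problem
\end{itemize}
\item[4.] Necessity of the compatibility conditions
\end{itemize}

\section{Main results}

We write $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $H_\Gamma:=L^2(\Gamma)$, $V_\Gamma:=H^1(\Gamma)$, and $|\cdot|_Y$ for the norm of a space $Y$. Fix $\delta>0$ such that $(y,s)\mapsto y-s\boldsymbol\nu(y)$ is a diffeomorphism of $\Gamma\times[0,2\delta]$ onto a collar of $\Gamma$. Fix also $\rho\in C^\infty(\overline\Omega)$ with $|\nabla\rho|\le1$, equal to $\operatorname{dist}(\cdot,\Gamma)$ where this distance is at most $\delta$, and with $\rho\ge\delta$ elsewhere.

If $u\in V$ and $\Delta u\in L^1(\Omega)$, the statement $\dn u\in H_\Gamma$ means that
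\begin{equation}\label{green}
\int_\Omega\nabla u\cdot\nabla v+\int_\Omega v\,\Delta u=\int_\Gamma v\,\dn u\quad\text{for all }v\in V\cap L^\infty(\Omega).
\end{equation}
Our standing assumptions are the following.
\begin{enumerate}
\item[(A1)] $\phi_0\in V$, $\psi_0={\phi_0}_{|_\Gamma}\in V_\Gamma$, $\hb(\phi_0)\in L^1(\Omega)$ and $\hb_\Gamma(\psi_0)\in L^1(\Gamma)$. The mean values $m_0$ of $\phi_0$ and $m_{\Gamma0}$ of $\psi_0$ satisfy $m_0\in\inte D(\beta)$ and $m_{\Gamma0}\in\inte(D(\beta)\cap D(\beta_\Gamma))$.
\item[(A2)] $f\in L^2(0,T;V)$ and $g\in L^2(0,T;V_\Gamma)$.
\item[(A3)] $\beta=\partial\hb$ and $\beta_\Gamma=\partial\hb_\Gamma$, where $\hb,\hb_\Gamma:\R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$. The interval $D(\beta)\cap D(\beta_\Gamma)$ has nonempty interior.
\item[(A4)] $\pi,\pi_\Gamma:\R\to\R$ are Lipschitz continuous.
\end{enumerate}
If \eqref{dom} holds, these are the assumptions of \cite{CFW}. The first definition is also taken from there.

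\begin{definition}
A \emph{weak solution} is a sextuplet $(\phi,\mu,\xi,\psi,w,\zeta)$ with
\begin{align}
&\phi\in H^1(0,T;V^*)\cap L^\infty(0,T;V),\qquad\mu\in L^2(0,T;V),\label{R1}\\
&\psi\in H^1(0,T;V_\Gamma^*)\cap L^\infty(0,T;V_\Gamma)\cap L^2(0,T;H^2(\Gamma)),\label{R2}\\
&w\in L^2(0,T;V_\Gamma),\qquad\zeta\in L^2(\Sigma),\label{R3}\\
&\phi\in L^2(0,T;H^2(\Omega)),\qquad\xi\in L^2(Q),\label{R4}
\end{align}
such that \eqref{P2} and \eqref{P4}--\eqref{P6} hold almost everywhere and, a.e.\ in $(0,T)$,
\begin{equation}\label{var}
\langle\partial_t\phi,z\rangle+\int_\Omega\nabla\mu\cdot\nabla z=0,\qquad
\langle\partial_t\psi,z_\Gamma\rangle+\int_\Gamma\nabla_\Gamma w\cdot\nabla_\Gamma z_\Gamma=0
\end{equation}
for all $z\in V$ and $z_\Gamma\in V_\Gamma$.
\end{definition}

Since $\psi$ is the trace of $\phi$, it takes its values in $I:=\overline{D(\beta)}$. This suggests introducing
\[
\tb:=\beta_\Gamma+\partial\iota_I=\partial(\hb_\Gamma+\iota_I).
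\]

\begin{definition}
A \emph{relaxed solution} is defined like a weak solution, with two changes. Condition \eqref{P5} becomes $\zeta\in\tb(\psi)$ a.e.\ on $\Sigma$, and \eqref{R4} becomes
\[
\phi(t)\in H^2_{loc}(\Omega)\cap L^\infty(\Omega)\ \text{ for a.a.\ }t,\qquad\xi\in L^2(0,T;L^1(\Omega)),\qquad\dn\phi\in L^2(\Sigma).
\]
\end{definition}

Every weak solution is a relaxed solution. To state the compatibility conditions, we set $R:=D(\hb)\cap D(\beta_\Gamma)$ and, for $\lambda\ge0$ and $r\in D(\hb)$,
\[
q_\lambda:=(|\beta^\circ|-\lambda)^+,\qquad
\theta_\lambda(r):=\Bigl|2\int_0^rq_\lambda(v)\,dv\Bigr|^{1/2},\qquad
G_\lambda(r):=\Bigl|\int_0^r\frac{q_\lambda(v)^2}{\theta_\lambda(v)}\,dv\Bigr|.
\]
The last integrand is $0$ where $q_\lambda=0$, and $G_\lambda(r)=\infty$ is allowed. For $r\in R$ put
\[
\ell(\lambda,r):=1+\lambda+|r|+\hb(r)^{1/2}+|\beta_\Gamma^\circ(r)|.
\]
\begin{enumerate}
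\item[(B1)] No endpoint $b\in\R$ of $I$ with $\hb(b)<\infty$ lies in $\inte D(\beta_\Gamma)$.
\item[(B2)] There is $c_1>0$ such that $G_\lambda(r)\le c_1\,\ell(\lambda,r)^2$ for all $\lambda\ge0$ and $r\in R$.
\end{enumerate}
Since $|\theta_\lambda'|=q_\lambda/\theta_\lambda$ and $\theta_\lambda^2\le2\hb$, we have
\begin{equation}\label{Gsimple}
G_\lambda(r)\le|\beta^\circ(r)|\,\bigl(2\hb(r)\bigr)^{1/2}\quad\text{for }r\in D(\beta).
\end{equation}
Hence \eqref{dom} implies both (B1) and (B2).

Our first theorem needs no compatibility condition.

\begin{theorem}\label{T1}
Assume {\rm(A1)--(A4)}. Then a relaxed solution exists, and $\phi,\psi$ are unique. Every relaxed solution satisfies $\rho^{1/2}\xi\in L^2(Q)$ and $\hb(\psi)\in L^1(\Sigma)$. If {\rm(B1)} holds, it also satisfies the original inclusion \eqref{P5}.
\end{theorem}

The bulk integrability of $\xi$ cannot be improved in this generality, see Remark~\ref{opt}. The second theorem extends \cite[Theorem~2.1]{CFW}.

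\begin{theorem}\label{T2}
Assume {\rm(A1)--(A4)} and {\rm(B2)}. Then every relaxed solution satisfies \eqref{R4}. In particular, a weak solution exists under {\rm(B1)} and {\rm(B2)}.

A weak solution also exists, for every $\beta_\Gamma$, if $D(\beta)=\R$ and either $d=2$, or $|\beta^\circ(r)|\le C\exp(|r|^\gamma)$ for some $\gamma<2$.
\end{theorem}

The third theorem goes in the opposite direction.

\begin{theorem}\label{T3}
Assume {\rm(A1), (A3), (A4)}, and let $b\in\R$ be an endpoint of $I$ with $\hb(b)+\hb_\Gamma(b)<\infty$. Suppose that $b\in\inte D(\beta_\Gamma)$, or that $G_\lambda(r)/\ell(\lambda,r)^2$ is not bounded for $\lambda\ge0$ and $r\in R$ in the closed segment from $0$ to $b$. Then there are $f,g$ satisfying {\rm(A2)} for which no weak solution exists.
\end{theorem}

\begin{corollary}\label{C1}
Assume {\rm(A1), (A3), (A4)}, and let $\cK:=D(\hb)\cap D(\hb_\Gamma)$ be compact. A weak solution exists for all $f,g$ as in {\rm(A2)} if and only if $D(\beta_\Gamma)\subseteq\overline{D(\beta)}$ and {\rm(B2)} holds.
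\end{corollary}

\begin{corollary}\label{C2}
Assume {\rm(A1), (A3), (A4)}.
\begin{enumerate}
\item[(a)] If $\beta$ is one of the graphs \eqref{three}, then \eqref{R4} holds for every $\beta_\Gamma$ and all $f,g$ as in {\rm(A2)}. For $\beta_{reg}$ a weak solution always exists. For $\beta_{log}$ and $\beta_{obs}$ it exists for all $f,g$ if and only if $D(\beta_\Gamma)\subseteq[-1,1]$.
\item[(b)] Let $\beta(r)=\operatorname{sign}(r)\bigl((1-|r|)^{-\alpha}-1\bigr)$ on $(-1,1)$, and let $\beta_\Gamma$ have the same form with exponent $\alpha_\Gamma$, where $\alpha,\alpha_\Gamma\in(0,1)$. A weak solution exists for all $f,g$ if and only if
\[
\alpha\le\frac12\qquad\text{or}\qquad\alpha_\Gamma\ge\frac{2\alpha(2\alpha-1)}{5\alpha-1}.
\]
\end{enumerate}
\end{corollary}

For comparison, \eqref{dom} excludes the pair $(\beta_{log},\beta_{obs})$, and in case (b) it requires $\alpha_\Gamma\ge\alpha$.

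\section{Well-posedness}

We first analyze a stationary problem, and then apply the result at almost every time. In Subsections~3.1 and~3.2, $C$ denotes constants that depend only on $\Omega$.

\subsection{Stationary problem and boundary layers}

Let $\bV:=\{v\in V:v_{|_\Gamma}\in V_\Gamma\}$. We denote a function and its trace by the same letter, and put
\begin{gather*}
a(u,v):=(u,v)_V+(u,v)_{V_\Gamma},\qquad j(v):=\int_\Omega\hb(v)+\int_\Gamma\hb_\Gamma(v),\\
E(v):=\tfrac12a(v,v)+j(v).
\end{gather*}
For $(F,F_\Gamma)\in H\times H_\Gamma$, let $u=S(F,F_\Gamma)$ be the unique minimizer on $\bV$ of $E(v)-\int_\Omega Fv-\int_\Gamma F_\Gamma v$. It is characterized by $j(u)<\infty$ and
\begin{equation}\label{VI}
a(u,u-v)+j(u)-j(v)\le\int_\Omega F(u-v)+\int_\Gamma F_\Gamma(u-v)\quad\text{for all }v\in\bV.
\end{equation}
The map $S:H\times H_\Gamma\to\bV$ is Lipschitz continuous and $S(0,0)=0$. Both $u$ and its trace take values in $I$. The change of sign $u\mapsto-u$ leads to a problem of the same kind, with the graphs $-\beta(-\cdot)$ and $-\beta_\Gamma(-\cdot)$. We refer to this symmetry as \emph{reflection}.

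\begin{lemma}\label{comp}
Let $u=S(F,F_\Gamma)$, $\bar u\in\bV$, $\bar\xi\in L^1(\Omega)$ and $\bar\zeta\in L^1(\Gamma)$. Suppose that $\bar\xi\in\beta((-\infty,\bar u])$ a.e.\ in $\Omega$ and $\bar\zeta\in\tb((-\infty,\bar u])$ a.e.\ on $\Gamma$. If
\begin{equation}\label{super}
a(\bar u,p)+\int_\Omega(\bar\xi-F)p+\int_\Gamma(\bar\zeta-F_\Gamma)p\ge0
\end{equation}
for $p=\min\{(u-\bar u)^+,1\}$, then $u\le\bar u$. Symmetrically, $u\ge\bar u$ if the hypotheses hold with the half-line $[\bar u,\infty)$, with $p=\min\{(\bar u-u)^+,1\}$, and with \eqref{super} reversed.
\end{lemma}

\begin{proof}
Where $p>0$ we have $\bar u\le u-p<u$. By convexity, $\hb(u)-\hb(u-p)\ge\bar\xi p$ in $\Omega$ and $\hb_\Gamma(u)-\hb_\Gamma(u-p)\ge\bar\zeta p$ on $\Gamma$. Taking $v=u-p$ in \eqref{VI} and subtracting \eqref{super}, we find $a(p,p)\le a(u-\bar u,p)\le0$. So $p=0$. The second statement follows by reflection.
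\end{proof}

\begin{lemma}\label{interior}
The function $u=S(F,F_\Gamma)$ belongs to $H^2_{loc}(\Omega)\subset C(\Omega)$. Moreover, $\xi:=F-u+\Delta u$ satisfies, a.e.\ in $\Omega$,
\begin{equation}\label{xi}
\xi\in\beta(u),\qquad|\xi|\le|\beta^\circ(u)|+|F-u|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_\varepsilon$ be the Yosida approximation of $\beta$, and let $u_\varepsilon\in u+H^1_0(\Omega)$ solve $-\Delta u_\varepsilon+u_\varepsilon+\beta_\varepsilon(u_\varepsilon)=F$. The primitives of $\beta_\varepsilon$ increase to $\hb$ as $\varepsilon\downarrow0$. Hence $u_\varepsilon$ converges weakly in $V$ to the minimizer of $\frac12|v|_V^2+\int_\Omega(\hb(v)-Fv)$ on $u+H_0^1(\Omega)$, which is $u$. Testing by $\rho^2\beta_\varepsilon(u_\varepsilon)$ gives
\[
|\rho\beta_\varepsilon(u_\varepsilon)|_H\le|\rho F|_H+2|\nabla u_\varepsilon|_H.
\]
Thus $u\in H^2_{loc}(\Omega)$, and $\xi\in\beta(u)$ by maximal monotonicity. The graph $\beta$ is multivalued at countably many points at most, and $\Delta u=0$ a.e.\ on each level set of $u$. So at almost every point either $\xi=\beta^\circ(u)$ or $\xi=F-u$.
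\end{proof}

The next lemma explains the meaning of $\theta_\lambda$ and $G_\lambda$.

\begin{lemma}\label{profile}
Let $\lambda\ge0$ and $0\le r\in D(\hb)$. There is a nonnegative, nonincreasing, convex function $U\in C^1([0,\infty))$ with $U(0)=r$, $U(s)\in D(\beta)$ for $s>0$, and $U'=-\theta_\lambda(U)$. Its derivative is absolutely continuous, $U''=q_\lambda(U)$ a.e., and
\begin{equation}\label{U}
\int_0^\infty q_\lambda(U)\,ds=\theta_\lambda(r),\quad s\,q_\lambda(U(s))\le\theta_\lambda(r),\quad\int_0^\infty q_\lambda(U)^2ds=G_\lambda(r).
\end{equation}
If $\theta_\lambda(r)>0$, then $\lambda+q_\lambda(U(s))\in\beta(U(s))$ for all $s>0$. If $\theta_\lambda(r)=0$, then $U\equiv r$.
\end{lemma}

\begin{proof}
Let $r_0$ be the largest zero of $\theta_\lambda$ in $[0,r]$. On the positive part of $D(\beta)$ the function $\beta^\circ$ is nondecreasing and left-continuous. Hence $r_0\in D(\beta)$, $\beta^\circ(r_0)\le\lambda$, and $\beta^\circ>\lambda$ on $(r_0,r)$. If $r_0=r$, take $U\equiv r$.

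If $r_0<r$, then $\lambda\in\beta(r_0)$. Define $U$ by $\int_{U(s)}^r dv/\theta_\lambda(v)=s$ as long as $s<\int_{r_0}^rdv/\theta_\lambda(v)$, and by $U(s)=r_0$ afterwards. The differential equations follow from $\theta_\lambda\theta_\lambda'=q_\lambda$. The two integrals in \eqref{U} are computed by the substitution $v=U(s)$. The middle inequality follows from the first integral, because $q_\lambda(U)$ is nonincreasing.
\end{proof}

We call $U$ the \emph{profile} with parameters $(\lambda,r)$. The function $W:=U(\rho)$ belongs to $C^1(\overline\Omega)\cap W^{2,1}(\Omega)$ and has the constant trace $r$. For $p\in\bV\cap L^\infty(\Omega)$, integration by parts gives
\begin{equation}\label{aW}
a(W,p)=\int_\Omega\bigl(-q_\lambda(W)|\nabla\rho|^2+\theta_\lambda(W)\Delta\rho+W\bigr)p+\int_\Gamma\bigl(\theta_\lambda(r)+r\bigr)p.
\end{equation}

\subsection{A priori estimates}

Put $\kappa:=(1+\max|\Delta\rho|)^{-1}$. For $\lambda\ge1$ define
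\[
r_\lambda:=\max\{r\in R:\ r\ge0,\ r+\beta_\Gamma^\circ(r)+\theta_\lambda(r)\le\kappa\lambda\}.
\]
The maximum exists because $\beta_\Gamma$ is closed, $\beta_\Gamma^\circ$ is left-continuous for $r>0$, and $\hb(r)\le\lambda r+\frac12\theta_\lambda(r)^2$. Let $k_\lambda\in[0,\lambda]$ solve $k_\lambda+\beta(k_\lambda)\ni\lambda$. Set $\bar r_\lambda:=\max\{r_\lambda,k_\lambda\}$, and let $U_\lambda$ be the profile with parameters $(\lambda,\bar r_\lambda)$. Since $\beta^\circ(k_\lambda)\le\lambda$, we have
\begin{equation}\label{rbar}
\theta_\lambda(\bar r_\lambda)=\theta_\lambda(r_\lambda)\le\kappa\lambda,\quad
G_\lambda(\bar r_\lambda)=G_\lambda(r_\lambda),\quad
\hb(\bar r_\lambda)\le2\lambda^2,\quad\ell(\lambda,r_\lambda)\le5\lambda.
\end{equation}

\begin{lemma}\label{point}
Let $(F,F_\Gamma)\in V\times V_\Gamma$, $u=S(F,F_\Gamma)$ and $M:=1+|F|_V+|F_\Gamma|_{V_\Gamma}$. Then $u\in L^\infty(\Omega)$, and there is $\Lambda\in V$ with $\Lambda\ge1$ and $|\Lambda|_V\le CM$ such that, for a.a.\ $x\in\Omega$,
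\[
u(x)\le U_\lambda(\rho(x))\quad\text{for all }\lambda\ge\Lambda(x).
\]
The reflected lower bound holds with the same $\Lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: a supersolution for constant data.}
Fix $\lambda\ge1$, and put $W:=U_\lambda(\rho)$ and $\bar\zeta:=\kappa\lambda-r_\lambda-\theta_\lambda(r_\lambda)$. We claim that $\bar\zeta\in\tb(r_\lambda)$. By definition, $\bar\zeta\ge\beta_\Gamma^\circ(r_\lambda)$. If $r_\lambda$ is the right endpoint of $I$ or of $D(\beta_\Gamma)$, then $\tb(r_\lambda)$ is unbounded above and the claim follows. Otherwise $\theta_\lambda$ is continuous at $r_\lambda$, and the maximality of $r_\lambda$ gives $\bar\zeta\le\beta_\Gamma^\circ(r_\lambda+)$. This proves the claim.

If $\theta_\lambda(\bar r_\lambda)>0$, let $\bar\xi:=\lambda+q_\lambda(W)\in\beta(W)$. Otherwise $W\equiv\bar r_\lambda\ge k_\lambda$, and we let $\bar\xi:=\lambda-k_\lambda\in\beta(k_\lambda)$. In both cases \eqref{aW}, \eqref{rbar} and the identity $1-\kappa\max|\Delta\rho|=\kappa$ yield
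\begin{equation}\label{step1}
a(W,p)+\int_\Omega\bar\xi p+\int_\Gamma\bar\zeta p\ge\kappa\lambda\Bigl(\int_\Omega p+\int_\Gamma p\Bigr)
\end{equation}
for all nonnegative $p\in\bV\cap L^\infty(\Omega)$.

\emph{Step 2: the linear problem.}
Let $Z\in\bV$ solve $a(Z,v)=\int_\Omega Fv+\int_\Gamma F_\Gamma v$ for all $v\in\bV$. We use elliptic regularity alternately on $\Gamma$ and in $\Omega$. Starting from $\dn Z\in H^{-1/2}(\Gamma)$, we obtain $Z\in H^{3/2}(\Gamma)$, $Z\in H^2(\Omega)$, $Z\in H^{5/2}(\Gamma)$ and finally $Z\in H^3(\Omega)$. Extend $Z$ to $\R^d$ with $|Z|_{H^3(\R^d)}\le CM$. Since $d\le3$, also $|Z|_{C^1}\le CM$. Put
\[
m:=\mathcal M(D^2Z),\qquad\mathcal Mh(x):=\sup_{t>0}\Bigl(\frac1{|B_t(x)|}\int_{B_t(x)}|h|^{7/4}\Bigr)^{4/7}.
\]
The operator $\mathcal M$ is sublinear and commutes with translations. It is bounded on $L^2(\R^d)$ by the Hardy--Littlewood theorem in $L^{8/7}$. Therefore, as in \cite{Kin},
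\[
|m(\cdot+e)-m|_{L^2}\le C|D^2Z(\cdot+e)-D^2Z|_{L^2}\le CM|e|\quad\text{for }e\in\R^d,
\]
and $|m|_{H^1(\R^d)}\le CM$.

Let $m(x)<\infty$, and let $T_x$ be the first order Taylor polynomial of $Z$ at $x$. Then (cf.\ \cite{CZ})
\begin{equation}\label{taylor}
|Z(x')-T_x(x')|\le C_1m(x)|x'-x|^2\quad\text{for all }x'\in\R^d,
\end{equation}
with $C_1$ depending only on $d$. Indeed, fix $t>0$. As $7/4>d/2$, the Sobolev--Poincar\'e inequality provides affine functions $P_k$ with $|Z-P_k|\le C4^{-k}t^2m(x)$ on $B_{2^{-k}t}(x)$. It follows that $|P_k-P_{k+1}|\le C2^{-k}t^2m(x)$ on $B_t(x)$. Since $Z\in C^1$, we have $P_k\to T_x$. Summing over $k$ proves \eqref{taylor}.

\emph{Step 3: comparison.}
For $x\in\Omega$ with $m(x)<\infty$, the function
\[
z_x:=Z-T_x+C_1m(x)|\cdot-x|^2
\]
is nonnegative and vanishes at $x$. The polynomial $z_x-Z$ has norm at most $C(m(x)+M)$ in $C^2(\overline\Omega)$. Hence there is $C_2\ge1$, depending only on $\Omega$, such that for $p$ as in Step~1
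\[
a(z_x,p)\ge\int_\Omega Fp+\int_\Gamma F_\Gamma p-\kappa C_2\bigl(m(x)+M\bigr)\Bigl(\int_\Omega p+\int_\Gamma p\Bigr).
\]
Set $\Lambda:=C_2(m+M)$ and let $\lambda\ge\Lambda(x)$. Adding \eqref{step1}, we see that $\bar u:=W+z_x$ satisfies the hypotheses of Lemma~\ref{comp}. So $u\le W+z_x$, and in particular $u$ is bounded above. Both sides are continuous in $\Omega$, so we may evaluate at $x$, which gives $u(x)\le W(x)$. Reflection replaces $Z$ by $-Z$ and leaves $\Lambda$ unchanged.
\end{proof}

\begin{proposition}\label{ell}
In the setting of Lemma~\ref{point}, put $\psi:=u_{|_\Gamma}$. Then $\xi\in L^1(\Omega)$, $\dn u\in H_\Gamma$, $\psi\in H^2(\Gamma)$, and there is $\zeta\in H_\Gamma$ such that
\begin{equation}\label{stat}
\begin{aligned}
-\Delta u+u+\xi&=F,&\xi&\in\beta(u)&&\text{a.e.\ in }\Omega,\\
\dn u-\Delta_\Gamma\psi+\psi+\zeta&=F_\Gamma,&\zeta&\in\tb(\psi)&&\text{a.e.\ on }\Gamma.
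\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{est}
|\xi|_{L^1(\Omega)}+|\rho^{1/2}\xi|_H+|\dn u|_{H_\Gamma}+|\psi|_{H^2(\Gamma)}+|\zeta|_{H_\Gamma}+|\hb(\psi)|_{L^1(\Gamma)}^{1/2}\le CM.
\end{equation}
If {\rm(B2)} holds, then
\begin{equation}\label{H2}
|\xi|_H+|u|_{H^2(\Omega)}\le C(1+c_1)^{1/2}M.
\end{equation}
Conversely, any bounded $u\in\bV$ which solves \eqref{stat} with the regularity just listed is equal to $S(F,F_\Gamma)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the bulk term.}
For a function $h$ on $\Omega$ write $h(y,s):=h(y-s\boldsymbol\nu(y))$ and $h^*(y):=\operatorname{ess\,sup}_{0<s<\delta}|h(y,s)|$. The one-dimensional Sobolev inequality gives $|h^*|_{H_\Gamma}\le C|h|_V$.

For a.a.\ $y\in\Gamma$, apply Lemma~\ref{point} along the normal segment at $y$, with $\lambda:=\Lambda^*(y)$. For a.a.\ $s\in(0,\delta)$ we get
\[
\beta^\circ(u(y,s))^+\le\lambda+q_\lambda(U_\lambda(s)),
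\]
and the reflected bound for the negative part. By \eqref{U} and \eqref{rbar},
\begin{equation}\label{lines}
\int_0^\delta|\beta^\circ(u(y,s))|\,ds\le C\Lambda^*(y),\qquad s|\beta^\circ(u(y,s))|\le C\Lambda^*(y).
\end{equation}
Under (B2) the same formulas give
\begin{equation}\label{lines2}
\int_0^\delta|\beta^\circ(u(y,s))|^2ds\le C(1+c_1)\Lambda^*(y)^2.
\end{equation}
Letting $s\to0$ in $u(y,s)\le\bar r_\lambda$ and in the reflected bound, we also find $\hb(\psi(y))\le2\Lambda^*(y)^2$. On $\{\rho\ge\delta\}$ we take $\lambda=\Lambda(x)$ and obtain $|\beta^\circ(u)|\le C\Lambda$.

In view of \eqref{xi}, these inequalities prove the bounds for $\xi$ and $\hb(\psi)$ in \eqref{est} and \eqref{H2}. For the weighted bound, one multiplies the two inequalities in \eqref{lines}.

\emph{Step 2: the normal derivative.}
Let $Ph$ be the harmonic extension of $h\in H^{1/2}(\Gamma)\cap L^\infty(\Gamma)$. We use the classical $L^2$ estimates for the Dirichlet and regularity problems (see \cite[Chapter~2]{Ken}):
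\[
|Ph|_H+|(Ph)^*|_{H_\Gamma}\le C|h|_{H_\Gamma},\qquad|\dn P\psi|_{H_\Gamma}\le C|\psi|_{V_\Gamma}.
\]
Since $\Delta u\in L^1(\Omega)$, the left-hand side of \eqref{green} vanishes for $v\in H^1_0(\Omega)\cap L^\infty(\Omega)$. To see this, approximate $v$ by uniformly bounded test functions, in $V$ and almost everywhere. Thus, for a general $v$ with trace $h$, the left-hand side equals
\[
\int_\Gamma h\,\dn P\psi+\int_\Omega(\xi+u-F)Ph.
\]
By \eqref{xi} and Step~1,
\[
\int_\Omega|\xi\,Ph|\le C\int_\Gamma\Lambda^*(Ph)^*+CM|Ph|_H\le CM|h|_{H_\Gamma}.
\]
So $\dn u\in H_\Gamma$ exists and $|\dn u|_{H_\Gamma}\le CM$.

\emph{Step 3: the boundary equation.}
Let $h\in V_\Gamma$ take values in a compact subinterval of $D(\hb)$, with $\hb_\Gamma(h)\in L^1(\Gamma)$. Then $\hb(Ph)$ is bounded, by the maximum principle. Put $\chi_n:=(1-n\rho)^+$ and take $v=u+\chi_n(Ph-u)$ in \eqref{VI}. By convexity,
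\[
\int_\Omega\bigl(\hb(v)-\hb(u)\bigr)\le\int_\Omega\chi_n\hb(Ph)\to0,
\]
and $\int_\Omega\xi(v-u)\to0$ because $\xi\in L^1(\Omega)$. Using \eqref{green} and letting $n\to\infty$, we arrive at
\[
(\psi,\psi-h)_{V_\Gamma}+\int_\Gamma\bigl(\hb_\Gamma(\psi)-\hb_\Gamma(h)\bigr)\le\int_\Gamma(F_\Gamma-\dn u)(\psi-h).
\]
Truncating to compact intervals which contain $0$ and exhaust $D(\hb)$, we extend this inequality to all $h\in V_\Gamma$ with values in $I$.

Thus $\psi$ is the variational solution of $-\Delta_\Gamma\psi+\psi+\tb(\psi)\ni F_\Gamma-\dn u$ on the closed manifold $\Gamma$, with a datum in $H_\Gamma$. Replacing $\tb$ by its Yosida approximation and testing by the nonlinear term gives, in the limit, the second line of \eqref{stat} with $|\zeta|_{H_\Gamma}\le|F_\Gamma-\dn u|_{H_\Gamma}$. Elliptic regularity on $\Gamma$ completes \eqref{est}. The regularity theory for the Dirichlet problem then completes \eqref{H2}.

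For the converse, note first that $j(u)\le\int_\Omega\xi u+\int_\Gamma\zeta\psi<\infty$. Testing \eqref{stat} by $u-v$ gives \eqref{VI} for bounded $v$, and the general case follows by truncation.
\end{proof}

\subsection{From the stationary to the evolution problem}

We use the gradient flow structure of \cite{GK}. For $(F,F_\Gamma)\in V\times V_\Gamma$, let $\cD(F,F_\Gamma)\in V^*\times V_\Gamma^*$ be the pair of functionals
\[
z\mapsto\int_\Omega\nabla F\cdot\nabla z,\qquad z_\Gamma\mapsto\int_\Gamma\nabla_\Gamma F_\Gamma\cdot\nabla_\Gamma z_\Gamma.
\]
The kernel of $\cD$ consists of the pairs of constants. Its range $X_0$ consists of the pairs whose two mean values vanish. It is a Hilbert space for the inner product
\[
\bigl(\cD(F,F_\Gamma),(z,z_\Gamma)\bigr)_*:=\langle z,F\rangle+\langle z_\Gamma,F_\Gamma\rangle .
\]
We identify $v\in\bV$ with $(v,v_{|_\Gamma})$, and put $u_0:=(\phi_0,\psi_0)$ and $X:=u_0+X_0$. Extended by $+\infty$, the functional $E$ is proper and convex on $X$, with compact sublevel sets. Let $A$ be its subdifferential in $X$. Note that \eqref{var} reads $u'+\cD(\mu,w)=0$ for $u=(\phi,\psi)$.

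We need four functions $v_1,\dots,v_4\in\bV$ and a number $\epsilon>0$ such that
\begin{equation}\label{four}
E(v_i)<\infty,\quad\text{and the pairs of means of the $v_i$ are }(m_0\pm\epsilon,m_{\Gamma0}\pm\epsilon).
\end{equation}
Consider $(1-\chi_n)t_1+\chi_nt_2$, with $(t_1,t_2)$ in a small square centered at $(m_0,m_{\Gamma0})$. These functions have finite energy by (A1). Their pair of means is an affine function of $(t_1,t_2)$, which tends to the identity as $n\to\infty$. For large $n$ its image contains a neighborhood of $(m_0,m_{\Gamma0})$, and this gives \eqref{four}.

\begin{lemma}\label{mult}
Let $u\in X$ and $(F,F_\Gamma)\in V\times V_\Gamma$. Then $\cD(F,F_\Gamma)\in Au$ if and only if $u=S(F+c,F_\Gamma+c_\Gamma)$ for some $(c,c_\Gamma)\in\R^2$. For every such pair and every family as in \eqref{four},
\begin{equation}\label{cbound}
\epsilon\bigl(|\Omega||c|+|\Gamma||c_\Gamma|\bigr)\le\max_i\Bigl\{E(v_i)+\int_\Omega F(u-v_i)+\int_\Gamma F_\Gamma(u-v_i)\Bigr\}.
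\end{equation}
\end{lemma}

\begin{proof}
The inclusion says that $u$ minimizes $E(v)-\int_\Omega Fv-\int_\Gamma F_\Gamma v$ among the functions with means $(m_0,m_{\Gamma0})$. So the ``if'' part is clear. The minimal value is a convex function of the prescribed means. By coercivity and \eqref{four}, it is finite near $(m_0,m_{\Gamma0})$. Hence it has a subgradient $(|\Omega|c,|\Gamma|c_\Gamma)$ at that point, and this proves the ``only if'' part. To obtain \eqref{cbound}, compare the minimizer $u=S(F+c,F_\Gamma+c_\Gamma)$ with the function $v_i$ whose signs in \eqref{four} are those of $c$ and $c_\Gamma$, and use $E(u)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $u=(\phi,\psi)$ put $\mathcal Pu:=(\pi(\phi)-\phi,\pi_\Gamma(\psi)-\psi)$, and consider
\begin{equation}\label{flow}
u'+Au+\cD\mathcal Pu\ni\cD(f,g)\quad\text{a.e.\ in }(0,T),\qquad u(0)=u_0.
\end{equation}
The map $\mathcal P$ is the Lipschitz continuous gradient of a functional $\Pi$ on $H\times H_\Gamma$. For $z\in\bV\cap X_0$ we have
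\[
|z|_H^2+|z|_{H_\Gamma}^2=(\cD z,z)_*\le a(z,z)^{1/2}|z|_*.
\]
Hence, for large $\omega$, the functional $\mathcal E:=E+\Pi+\frac\omega2|\cdot-u_0|_*^2$ is convex and lower semicontinuous on $X$, and coercive in $\bV$. Its subdifferential is $A+\cD\mathcal P+\omega(\cdot-u_0)$, as one sees by writing the corresponding variational inequality.

So \eqref{flow} is a Lipschitz perturbation of a subdifferential flow, with a source in $L^2(0,T;X_0)$ and an initial value of finite energy. By \cite[Theorem~3.6 and Proposition~3.12]{Bre}, it has a unique solution $u\in H^1(0,T;X)$, and $\mathcal E(u)$ is bounded. In particular $u\in L^\infty(0,T;\bV)$.

Let $(\mu_0,w_0)\in L^2(0,T;V\times V_\Gamma)$ be the pair with zero means such that $\cD(\mu_0,w_0)=-u'$. By Lemma~\ref{mult}, for a.a.\ $t$ there are constants $c(t),c_\Gamma(t)$ such that, with $\mu:=\mu_0+c$ and $w:=w_0+c_\Gamma$,
\begin{equation}\label{link}
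u(t)=S\bigl((\mu+f,w+g)(t)-\mathcal Pu(t)\bigr).
\end{equation}
Since $S$ is continuous, $c$ and $c_\Gamma$ can be chosen measurable by Filippov's implicit function lemma. By \eqref{cbound} they belong to $L^2(0,T)$. The argument of $S$ in \eqref{link} therefore lies in $L^2(0,T;V\times V_\Gamma)$. We apply Proposition~\ref{ell} at a.a.\ $t$. The functions $\xi$, $\dn\phi$ and $\zeta$ are measurable in time, since they are determined by \eqref{stat} and \eqref{green}. Squaring \eqref{est} and integrating in time, we obtain a relaxed solution.

Conversely, every relaxed solution takes values in $X$ by \eqref{var}, and satisfies \eqref{link} by the last part of Proposition~\ref{ell}. It therefore solves \eqref{flow}. This proves the uniqueness of $(\phi,\psi)$, and shows that \eqref{est} applies to every relaxed solution.

Finally, $\psi\in D(\hb)$ a.e.\ on $\Sigma$, and under (B1) the graphs $\tb$ and $\beta_\Gamma$ agree on $D(\hb)$. Indeed, an endpoint of $I$ that lies in $D(\hb)\cap D(\beta_\Gamma)$ is then an endpoint of $D(\beta_\Gamma)$ on the same side, and adding the normal cone does not change $\beta_\Gamma$ there.
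\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first part follows from \eqref{link}, \eqref{H2} and Theorem~\ref{T1}.

Now let $D(\beta)=\R$, so that (B1) is void. Test the first line of \eqref{stat} by $\beta_\varepsilon(u)$, and use $\xi\beta_\varepsilon(u)\ge\beta_\varepsilon(u)^2$. As $\varepsilon\to0$ we get
\[
|\beta^\circ(u)|_H^2\le|F-u|_H^2+2|\dn u|_{H_\Gamma}|\beta^\circ(\psi)|_{H_\Gamma}.
\]
Since $\psi\in L^\infty(0,T;V_\Gamma)$, we have $\beta^\circ(\psi)\in L^\infty(0,T;H_\Gamma)$. This follows from the embedding $V_\Gamma\subset L^\infty(\Gamma)$ if $d=2$, and from Trudinger's inequality on $\Gamma$ if $d=3$. Then \eqref{xi}, \eqref{est} and elliptic regularity give \eqref{R4}.
\end{proof}

\section{Necessity of the compatibility conditions}

The profiles also provide lower bounds.

\begin{lemma}\label{lower}
There is $C_*>0$, depending only on $\Omega$, with the following property. Let $\lambda\ge0$, $0\le r\in R$ and $\ell:=\ell(\lambda,r)$. Let $U$ be the profile with parameters $(\lambda,r)$, let $0\le z\in C^2(\overline\Omega)$, and let $u=S(F,F_\Gamma)$. Suppose that $F$ and $F_\Gamma$ are at least $C_*(\ell+|z|_{C^2})$ a.e.\ on the parts of $\Omega$ and $\Gamma$, respectively, where $u<U(\rho)-z$. Then $u\ge U(\rho)-z$.

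If, in addition, $z=0$ on a neighborhood $O$ of a point of $\Gamma$, then
\begin{equation}\label{low}
G_\lambda(r)\le C_O\bigl(|\beta^\circ(u)|_H^2+\ell^2\bigr),
\end{equation}
where $C_O$ depends only on $\Omega$ and $O$.
\end{lemma}

\begin{proof}
Put $W:=U(\rho)$, $\bar\xi:=\beta^\circ(W)\le\lambda+q_\lambda(W)$ and $\bar\zeta:=\beta_\Gamma^\circ(r)$. We have $|\nabla\rho|=1$ where $\rho<\delta$, while $q_\lambda(W)\le\theta_\lambda(r)/\delta$ elsewhere. Also $\theta_\lambda(r)\le\sqrt2\,\ell$. By \eqref{aW}, for bounded $p\ge0$ in $\bV$,
\[
a(W-z,p)+\int_\Omega\bar\xi p+\int_\Gamma\bar\zeta p\le C_*(\ell+|z|_{C^2})\Bigl(\int_\Omega p+\int_\Gamma p\Bigr).
\]
The second part of Lemma~\ref{comp} gives $u\ge W-z$.

The set $O$ contains all normal segments of some length $s_1\le\delta$ that start from a fixed open piece of $\Gamma$. Along them $\beta^\circ(u)\ge q_\lambda(U)$. By \eqref{U}, $\int_{s_1}^\infty q_\lambda(U)^2ds\le2\ell^2/s_1$, so that $\int_0^{s_1}q_\lambda(U)^2ds\ge G_\lambda(r)-2\ell^2/s_1$. This proves \eqref{low}.
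\end{proof}

\begin{proposition}\label{iff}
Assume {\rm(A3)}. Condition {\rm(B2)} holds if and only if there is a constant $C$ such that $u=S(F,F_\Gamma)$ satisfies
\[
|u|_{H^2(\Omega)}\le C\bigl(1+|F|_V+|F_\Gamma|_{V_\Gamma}\bigr)\quad\text{for all }(F,F_\Gamma)\in V\times V_\Gamma.
\]
\end{proposition}

\begin{proof}
Sufficiency is \eqref{H2}. For necessity, take $z=0$ and $F=F_\Gamma=C_*\ell(\lambda,r)$ in Lemma~\ref{lower}. The assumed estimate gives $|\beta^\circ(u)|_H\le|\xi|_H\le C\ell(\lambda,r)$, and \eqref{low} gives (B2) for $r\ge0$. Negative $r$ are handled by reflection.
\end{proof}

To pass to the evolution problem, we shall drive the system through a sequence of stationary states. A \emph{path} is a pair $(u,\eta)$, defined on a time interval, with $u\in H^1(X)$, $\eta\in L^2(X_0)$ and $\eta\in Au$ a.e. Its \emph{action} is $\int(|u'|_*^2+|\eta|_*^2)\,dt$. For $v\in X$ with $E(v)<\infty$ and for $\tau>0$, put
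\[
E_\tau(v):=\min_{v'\in X}\Bigl\{E(v')+\frac{|v'-v|_*^2}{2\tau}\Bigr\},\qquad e_\tau(v):=E(v)-E_\tau(v).
\]
Recall that $E_\tau$ is continuous on $X$, and that $e_\tau(v)\to0$ as $\tau\to0$.

\begin{lemma}\label{path}
Any $v,v'\in X$ of finite energy can be joined by a path of duration $3\tau$ whose action is at most $C\bigl(e_\tau(v)+e_\tau(v')+|v-v'|_*^2/\tau\bigr)$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $J_t$ be the resolvent of $A$ and $A_t$ its Yosida approximation. Then $A_tv\in AJ_tv$, the norm $|A_tv|_*$ is nonincreasing in $t$, and $J_tv\to v$ as $t\to0$. The resolvent identity gives $|J_tv-J_sv|_*\le(t-s)|A_tv|_*$ for $s<t$. We also use De Giorgi's identity \cite[Theorem~3.1.4]{AGS}
\[
\int_0^\tau|A_tv|_*^2\,dt=2e_\tau(v).
\]
Thus $t\mapsto(J_tv,A_tv)$ is a path from $v$ to $J_\tau v$ with action at most $4e_\tau(v)$, and $\tau|A_\tau v|_*^2\le2e_\tau(v)$.

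Next follow $(J_\tau v_t,A_\tau v_t)$, where $v_t:=v+(t/\tau)(v'-v)$ and $0\le t\le\tau$. The speed is at most $|v-v'|_*/\tau$, and $|A_\tau v_t|_*\le|A_\tau v|_*+|v-v'|_*/\tau$. Finally, traverse the first path backwards, with $v'$ in place of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By reflection we may assume that $b=\max I$.

\emph{Step 1: stationary states.}
Fix $x_*\in\Gamma$. The functions in \eqref{four} can be chosen equal to $b$ near $x_*$. To do so, replace each function $v$ used in their construction by $(1-\tilde\chi)v+\tilde\chi b$, where $\tilde\chi$ is a cutoff function supported in a small ball around $x_*$. This perturbs the affine map of the means only slightly. The energy stays finite because $\hb(b)+\hb_\Gamma(b)<\infty$.

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ near $x_*$, and such that all $v_i$ equal $b$ on its support. Put
\[
\Theta(v):=\int_\Omega\chi(b-v)+\int_\Gamma\chi(b-v),
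\]
which is nonnegative when $E(v)<\infty$. For $\sigma>0$, let $u_\sigma$ minimize $E+\sigma\Theta$ on $X$. Equivalently,
\[
\eta_\sigma:=\sigma\cD(\chi,\chi_{|_\Gamma})\in Au_\sigma .
\]
By Lemma~\ref{mult}, $u_\sigma=S(\sigma\chi+c,\sigma\chi+c_\Gamma)$ for some constants $c,c_\Gamma$. The integrals in \eqref{cbound} are nonpositive here. So every such pair satisfies $|c|,|c_\Gamma|\le C_3$, with $C_3$ independent of $\sigma$.

Lemma~\ref{comp} with $\bar u=-C_3$ and $\bar\xi=\bar\zeta=0$ gives $u_\sigma\ge-C_3$. Fix a smooth $z\ge0$ which vanishes on a neighborhood $O$ of $x_*$ and satisfies $z\ge b+C_3$ on $\{\chi<1\}$. For any profile $U$ we then have $\chi=1$ wherever $u_\sigma<U(\rho)-z$. By Lemma~\ref{lower} there is $C_4$ such that, for $\lambda\ge0$, $0\le r\in R$ and $\sigma\ge C_4\ell(\lambda,r)$,
\begin{equation}\label{states}
u_\sigma\ge U(\rho)\ \text{ in }O,\qquad G_\lambda(r)\le C_O\bigl(|\beta^\circ(u_\sigma)|_H^2+\ell(\lambda,r)^2\bigr),
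\end{equation}
where $U$ is the profile with parameters $(\lambda,r)$.

\emph{Step 2: every path is a solution.}
Let $(u,\eta)$ be a path of finite duration which starts at $u_0$. After a linear change of time in both $u$ and $\eta$, it is a path on $(0,T)$. By the chain rule \cite[Lemme~3.3]{Bre}, $E(u)$ is bounded, so $u\in L^\infty(0,T;\bV)$. Hence there are $f,g$ satisfying (A2) with
\[
\cD(f,g)=u'+\eta+\cD\mathcal Pu.
\]
Then $u$ solves \eqref{flow}. By uniqueness, a weak solution for these data must have $(\phi,\psi)=u$. For a.a.\ $t$ it must solve \eqref{stat}, with $\zeta\in\beta_\Gamma(\psi)$ and with right-hand sides satisfying $\cD(F,F_\Gamma)=\eta$. It remains to find a path for which this is impossible.

\emph{Step 3: the case $b\in\inte D(\beta_\Gamma)$.}
Use \eqref{states} with $(\lambda,r)=(0,b)$ and $\sigma$ large. Join $u_0$ to $u_\sigma$ by Lemma~\ref{path}, and then stay at $(u_\sigma,\eta_\sigma)$ for a positive time.

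Suppose that a weak solution exists. Then $u_\sigma\in H^2(\Omega)$. On $O\cap\Gamma$ we have $u_\sigma=b=U(0)$, while $u_\sigma\ge U(\rho)$ in $O$. It follows that $\Delta_\Gamma u_\sigma=0$ and $\dn u_\sigma\le\theta_0(b)$ a.e.\ on $O\cap\Gamma$. During the stay, the boundary equation gives
\[
\zeta\ge\sigma-C_3-b-\theta_0(b)\quad\text{a.e.\ on }O\cap\Gamma.
\]
This contradicts $\zeta\in\beta_\Gamma(b)$ for large $\sigma$, because $\beta_\Gamma(b)$ is bounded.

\emph{Step 4: the case of an unbounded ratio.}
Choose $\lambda_n\ge0$ and $0\le r_n\in R$ with $G_{\lambda_n}(r_n)\ge n^4\ell(\lambda_n,r_n)^2$. Put $\sigma_n:=n\,\ell(\lambda_n,r_n)$ and $u_n:=u_{\sigma_n}$ for $n\ge1$. Then $\sigma_n\to\infty$, and \eqref{states} shows that
\begin{equation}\label{blow}
|\beta^\circ(u_n)|_H^2/\sigma_n^2\to\infty,
\end{equation}
where infinite values are allowed.

The set $Y:=\{v\in X:E(v)<\infty,\ \Theta(v)=0\}$ contains the average of $v_1,\dots,v_4$. By minimality,
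\[
E(u_n)+\sigma_n\Theta(u_n)\le E(v)\quad\text{for all }v\in Y.
\]
Along a subsequence, $u_n$ therefore converges weakly in $\bV$ and strongly in $X$ to some $u_\infty\in Y$. Taking $v=u_\infty$ and using lower semicontinuity, we get $E(u_n)\to E(u_\infty)$. Consequently $e_\tau(u_n)\to e_\tau(u_\infty)$ for each $\tau>0$.

Choose $\tau_k\in(0,2^{-k}]$ with $e_{\tau_k}(u_\infty)<2^{-k}$. Then choose $n_1<n_2<\dots$ in the subsequence such that, for all its indices $n\ge n_k$,
\[
e_{\tau_k}(u_n)<2^{-k},\qquad|u_n-u_\infty|_*^2\le2^{-k}\tau_k,\qquad|\beta^\circ(u_n)|_H^2\ge2^k\sigma_n^2.
\]
The last requirement can be met by \eqref{blow}. Start by joining $u_0$ to $u_{n_1}$. For each $k\ge1$, stay at $(u_{n_k},\eta_{\sigma_{n_k}})$ for the time $2^{-k}\sigma_{n_k}^{-2}$, and then move to $u_{n_{k+1}}$ by Lemma~\ref{path} with $\tau=\tau_k$.

The $k$th stage has duration and action at most $C2^{-k}$, so the concatenation is a path of finite duration. On the other hand, each stay contributes at least $1$ to $\int|\beta^\circ(u)|_H^2\,dt$. This integral is therefore infinite. Since $|\xi|\ge|\beta^\circ(\phi)|$, no solution for the data of Step~2 can have $\xi\in L^2(Q)$.
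\end{proof}

\begin{remark}\label{opt}
Let $\beta_\Gamma=\beta_{obs}$, and let $\beta$ be odd with $\beta(1-t)=1/(t\ln^2t)$ for small $t>0$. Then $\hb(1)<\infty$. By \eqref{states} with $(\lambda,r)=(0,1)$, we have $u_\sigma\ge1-\theta_0(1)\rho$ in $O$ for large $\sigma$. A path that stays at $u_\sigma$ yields a relaxed solution with $\xi\ge c/(\rho\ln^2\rho)$ near $x_*$ on a time interval, for some $c>0$. There $\xi\notin L^p(\Omega)$ for every $p>1$, and $\rho^\gamma\xi\notin H$ for every $\gamma<1/2$. So the space $L^1(\Omega)$ and the weight $\rho^{1/2}$ in Theorem~\ref{T1} are optimal.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{C1}]
The inclusion $D(\beta_\Gamma)\subseteq I$ implies (B1), so sufficiency follows from Theorem~\ref{T2}. If the inclusion fails, some endpoint $b$ of $I$ is interior to $D(\beta_\Gamma)$. Then $b\in\overline\cK=\cK$, and Theorem~\ref{T3} applies.

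If (B2) fails, we may assume by reflection that it fails for $r\ge0$. Since $R\subseteq\cK$, inequality \eqref{Gsimple} shows that $b:=\max\cK$ cannot belong to $D(\beta)$. As $b\in D(\hb)$, it is the right endpoint of $I$, and Theorem~\ref{T3} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
By symmetry we only consider $r\ge0$. The sign $\asymp$ denotes two-sided bounds with constants independent of $\lambda$ and $r$.

(a) The graph $\beta_{reg}$ is covered by the second part of Theorem~\ref{T2}. For $\beta_{obs}$ we have $G_\lambda=0$. For $\beta_{log}$, substitute $\beta(v)=\lambda+t$ with $t>0$. Then $dv\asymp e^{-\lambda-t}dt$ and $\theta_\lambda(v)^2\asymp e^{-\lambda}\min\{t^2,1\}$. Hence
\[
G_\lambda(1)\asymp e^{-\lambda/2}\int_0^\infty\frac{t^2e^{-t}}{\min\{t,1\}}\,dt\le C.
\]
So in these two cases (B2) holds for every $\beta_\Gamma$, while (B1) means $D(\beta_\Gamma)\subseteq[-1,1]$. We conclude by Theorems~\ref{T2} and~\ref{T3}.

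(b) Here $\cK=[-1,1]$, so by Corollary~\ref{C1} we only have to examine (B2). Put $L:=1+\lambda$ and $h:=1-r$. Then $\ell(\lambda,r)\asymp L+h^{-\alpha_\Gamma}$. Substitute $1-v=L^{-1/\alpha}t$. For $0<t<1$ we have
\[
q_\lambda(v)=L(t^{-\alpha}-1)\asymp L(1-t)t^{-\alpha},\qquad\theta_\lambda(v)^2\asymp L^{1-1/\alpha}(1-t)^2.
\]
Thus $G_\lambda(r)=0$ if $hL^{1/\alpha}\ge1$, and otherwise
\[
G_\lambda(r)\asymp L^{\frac32-\frac1{2\alpha}}\int_{hL^{1/\alpha}}^1(1-t)t^{-2\alpha}\,dt.
\]
For $\alpha\le1/2$ this is at most $CL^{1/2}(1+|\ln h|)$, and (B2) holds.

For $\alpha>1/2$ put $\gamma:=(1-\alpha)/(2\alpha)\in(0,1/2)$. Then $G_\lambda(r)\le CL^\gamma h^{1-2\alpha}$, and the reverse bound holds when $hL^{1/\alpha}\le1/2$. If $2\alpha-1\le(2-\gamma)\alpha_\Gamma$, then
\[
L^\gamma h^{1-2\alpha}\le L^\gamma(h^{-\alpha_\Gamma})^{2-\gamma}\le(L+h^{-\alpha_\Gamma})^2,
\]
which gives (B2). If instead $2\alpha-1>(2-\gamma)\alpha_\Gamma$, then $\alpha_\Gamma<\alpha$. Taking $L=h^{-\alpha_\Gamma}$ and $h\to0$, we have $hL^{1/\alpha}\to0$ and
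\[
G_\lambda(r)/\ell(\lambda,r)^2\asymp h^{(2-\gamma)\alpha_\Gamma-(2\alpha-1)}\to\infty.
\]
Since $2-\gamma=(5\alpha-1)/(2\alpha)$, this is the stated threshold.
\end{proof}

\begin{remark}
The compactness assumption in Corollary~\ref{C1} cannot be dropped. For $\beta=\beta_{reg}$ and $\beta_\Gamma=0$, the quantity $G_0(r)$ is a positive multiple of $|r|^5$. So (B2) fails, and with it the linear estimate of Proposition~\ref{iff}. Nevertheless, weak solutions exist by Theorem~\ref{T2}, because the energy bound controls $\beta^\circ(\psi)$. We leave open the exact solvability condition when $\cK$ is not compact and Theorems~\ref{T2} and~\ref{T3} do not apply.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{Bre} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

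\bibitem{Caf} L. A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, Ann. of Math. {\bf 130} (1989), 189--213.

\bibitem{CC} L. Calatroni and P. Colli, Global solution to the Allen--Cahn equation with singular potentials and dynamic boundary conditions, Nonlinear Anal. {\bf 79} (2013), 12--27.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, Local properties of solutions of elliptic partial differential equations, Studia Math. {\bf 20} (1961), 171--225.

\bibitem{CF} P. Colli and T. Fukao, Equation and dynamic boundary condition of Cahn--Hilliard type with singular potentials, Nonlinear Anal. {\bf 127} (2015), 413--433.

\bibitem{CFL} P. Colli, T. Fukao and K. F. Lam, Permeability parameter asymptotics in a Cahn--Hilliard system with third type transmission conditions, arXiv:2608.23097.

\bibitem{CFS} P. Colli, T. Fukao and L. Scarpa, A Cahn--Hilliard system with forward-backward dynamic boundary condition and non-smooth potentials, J. Evol. Equ. {\bf 22} (2022), Paper No.~89.

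\bibitem{CFW} P. Colli, T. Fukao and H. Wu, On a transmission problem for equation and dynamic boundary condition of Cahn--Hilliard type with nonsmooth potentials, Math. Nachr. {\bf 293} (2020), 2051--2081; arXiv:1907.13278.

\bibitem{CGS} P. Colli, G. Gilardi and J. Sprekels, On the Cahn--Hilliard equation with dynamic boundary conditions and a dominating boundary potential, J. Math. Anal. Appl. {\bf 419} (2014), 972--994.

\bibitem{GK} H. Garcke and P. Knopf, Weak solutions of the Cahn--Hilliard system with dynamic boundary conditions: a gradient flow approach, SIAM J. Math. Anal. {\bf 52} (2020), 340--369.

\bibitem{GMS} G. Gilardi, A. Miranville and G. Schimperna, On the Cahn--Hilliard equation with irregular potentials and dynamic boundary conditions, Commun. Pure Appl. Anal. {\bf 8} (2009), 881--912.

\bibitem{Ken} C. E. Kenig, \emph{Harmonic analysis techniques for second order elliptic boundary value problems}, CBMS Regional Conf. Ser. in Math. 83, Amer. Math. Soc., Providence, 1994.

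\bibitem{Kin} J. Kinnunen, The Hardy--Littlewood maximal function of a Sobolev function, Israel J. Math. {\bf 100} (1997), 117--124.

\bibitem{KPSY} P. Knopf, A. Poiatti, J. Stange and S. Yayla, Long-time dynamics of a bulk-surface convective Cahn--Hilliard system: pullback attractors and convergence to equilibrium, arXiv:2603.10923.

\bibitem{KS} P. Knopf and J. Stange, Strong well-posedness and separation properties for a bulk-surface convective Cahn--Hilliard system with singular potentials, J. Differential Equations {\bf 439} (2025), 113408.

\bibitem{LW} C. Liu and H. Wu, An energetic variational approach for the Cahn--Hilliard equation with dynamic boundary condition: model derivation and mathematical analysis, Arch. Ration. Mech. Anal. {\bf 233} (2019), 167--247.

\bibitem{LvW} M. Lv and H. Wu, On the Cahn--Hilliard equation with kinetic rate dependent dynamic boundary conditions and non-smooth potentials: well-posedness and asymptotic limits, Interfaces Free Bound. {\bf 27} (2025), 177--234.

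\bibitem{MZ} A. Miranville and S. Zelik, The Cahn--Hilliard equation with singular potentials and dynamic boundary conditions, Discrete Contin. Dyn. Syst. {\bf 28} (2010), 275--310; arXiv:0904.4023.

\end{thebibliography}

\end{document}
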